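\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathcal B}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mX}{\mathcal X}
\newcommand{\mZ}{\mathcal Z}

\title[Local stability in ultrasound modulated optical tomography]{A Short Proof of Local Stability in Ultrasound Modulated Optical Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ultrasound modulated optical tomography, a diffusion and an absorption coefficient are to be recovered from internal functionals of the light intensity. Bal and Moskow proved that this problem is locally Lipschitz stable, with no loss of derivatives, when its linearization is elliptic and injective. Their argument relies on the theory of overdetermined elliptic boundary value problems and on the inversion of a fourth-order normal operator. We give a short, self-contained proof that uses neither. Taking the gradients of the intensities as unknowns produces a first-order system whose unknown vanishes on the boundary, and the required estimate then comes from the Plancherel theorem. The proof covers every real Sobolev exponent $s>n/2$ and provides a convergent reconstruction algorithm.
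\end{abstract}

\section{Introduction}

Let $X\subset\Rm^n$, $n\geq2$, be a bounded domain with smooth boundary and outward normal $\nu$. In the diffusive regime, illuminations $f_1,\dots,f_J$ generate light intensities $u_j$ satisfying
\begin{equation}\label{eq:diff}
-\nabla\cdot\gamma\nabla u_j+\sigma u_j=0\quad\mbox{in }X,\qquad u_j=f_j\quad\mbox{on }\partial X .
\end{equation}
According to the model of Bal and Schotland \cite{BS}, modulating the medium by ultrasound gives access to
\begin{equation}\label{eq:H}
H_j=\gamma|\nabla u_j|^2+\eta\sigma u_j^2\quad\mbox{in }X,\qquad 1\leq j\leq J,
\end{equation}
where $\eta\neq0$ is known. Ultrasound modulated optical tomography (UMOT) asks for the diffusion coefficient $\gamma$ and the absorption coefficient $\sigma$, given $\mH=(H_1,\dots,H_J)$.

The main result of Bal and Moskow \cite[Theorem 4.1]{BM} states that, near a reference medium at which the linearized problem is elliptic and injective, media with the same Cauchy data on $\partial X$ satisfy
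\begin{equation}\label{eq:stab}
\|\gamma-\tilde\gamma\|_{H^s(X)}+\|\sigma-\tilde\sigma\|_{H^s(X)}\leq C\|\mH-\tilde\mH\|_{H^s(X;\Rm^J)},\qquad s>\tfrac n2 .
\end{equation}
Their proof follows the framework of Bal \cite{B}. A commutator identity converts the linearized equations into a redundant second-order system $A_J$. The Lopatinskii conditions give access to the parametrices of Agmon, Douglis and Nirenberg \cite{ADN} and Solonnikov \cite{So}. A fixed point argument is then built on the Dirichlet problem for the fourth-order operator $A_J^*A_J$. The same framework was applied to Maxwell's equations in \cite{BZ}. Kuchment and Steinhauer \cite{KS,KS2} treat related linearized problems by pseudo-differential methods.

Our proof starts from the following observation. The Cauchy data determine $\gamma$, $\sigma$ and the \emph{full gradients} $\nabla u_j$ on $\partial X$. The perturbations of these quantities solve a first-order system, and ellipticity says that its symbol is injective. Since they vanish on $\partial X$, they can be extended by zero and estimated by the Fourier transform. No Lopatinskii condition, parametrix or existence theorem for a boundary value problem is needed. Moreover, the system is in divergence form, so a single product inequality handles both the rough coefficients and the nonlinearity.

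The individual tools are classical. Divergence and curl equations for rescaled gradients underlie the explicit reconstructions for $\sigma\equiv0$ in \cite{CFGK,MB}. Our symbol computation parallels those in \cite{B,BM,KS}. Combining the Plancherel theorem with frozen coefficients is G\aa rding's argument \cite{G}, which also appears in \cite[Theorem 3.3]{BM} for small domains. Estimating tangential derivatives before normal ones goes back to Nirenberg \cite{N}, and the compactness argument is that of Peetre \cite{P}. The passage from the linear to the nonlinear problem is the usual one \cite{B,BM,SU}. Our contribution is the reduction that makes these tools sufficient for UMOT.

Section \ref{sec:system} derives the first-order system and proves the elliptic estimate. Section \ref{sec:inj} adds injectivity and obtains linear stability. The theorem of Bal and Moskow is stated and proved in section \ref{sec:nonlinear}.

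\section{First-order system and ellipticity}\label{sec:system}

Fix a real number $s>\frac n2$, so that $s>1$. We write $\|\cdot\|_t$ for the $H^t$ norm on $X$ or on $\Rm^n_+=\{x_n>0\}$, and $\|\cdot\|_\infty$ for the supremum norm. We use the following textbook properties of Sobolev spaces, together with their invariance under smooth cut-offs and changes of coordinates; see \cite[Chapter 3]{McL} and \cite[Chapter 4]{Tay}.
\begin{itemize}
\item For $t\geq1$, the norm $\|f\|_t$ is equivalent to $\|f\|_{t-1}+\|\nabla f\|_{t-1}$. The embeddings $H^t(X)\subset H^{t-1}(X)$ and $H^s(X)\subset C(\bar X)$ are compact.
\item For $t>\frac12$, the trace $H^t(X)\to H^{t-1/2}(\partial X)$ is bounded and has a bounded right inverse.
\item There is an extension operator $E$ to $\Rm^n$ that is bounded in $L^2$, $L^\infty$ and $H^s$. On $\Rm^n_+$, it is a higher-order reflection acting on the variable $x_n$ alone.
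\end{itemize}
We also use Moser's product inequality (see \cite[Lemma A.8]{Tao} for $\Rm^n$, and apply $E$):
\begin{equation}\label{eq:moser}
\|fg\|_s\leq C\big(\|f\|_\infty\|g\|_s+\|f\|_s\|g\|_\infty\big).
\end{equation}
In particular, $H^s$ is an algebra.

As in \cite{BM}, the unknown is
\[
v=(\gamma,\sigma,\{u_j\})\in\mX^s=H^s(X)\times H^s(X)\times H^{s+1}(X;\Rm^J).
\]
Let $\tau v=(v,\partial_\nu v)|_{\partial X}$ be its Cauchy data. Each component is measured in its trace space: $H^{t-1/2}(\partial X)$ for a function in $H^t(X)$, and $H^{t-3/2}(\partial X)$ for its normal derivative. If $s\leq\frac32$, which can happen only for $n=2$, then $\partial_\nu\gamma$ and $\partial_\nu\sigma$ are undefined and are left out. Define
\[
\mF(v)=\big(\{H_j\},\{R_j\},\tau v\big),\qquad R_j=-\nabla\cdot\gamma\nabla u_j+\sigma u_j,
\]
with $H_j$ given by \eqref{eq:H}. Then $\mF$ maps $\mX^s$ into the Hilbert space $\mZ^s$ formed by the product of $H^s(X;\Rm^J)$, $H^{s-1}(X;\Rm^J)$ and the trace spaces. Norms in $\mX^s$ and $\mZ^s$ are written without a subscript. For a solution of \eqref{eq:diff}, we have $\mF(v)=(\mH,0,\tau v)$.

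Fix a reference point $v_0=(\gamma_0,\sigma_0,\{u_{j0}\})\in\mX^s$ with $\gamma_0>0$ on $\bar X$, and set $F_j=\nabla u_{j0}$. The derivative $D=\mF'(v_0)$ is the bounded operator that sends $w=(\delta\gamma,\delta\sigma,\{\delta u_j\})$ to $(\{\delta H_j\},\{\delta R_j\},\tau w)$, where
\begin{align*}
\delta H_j&=|F_j|^2\delta\gamma+\eta u_{j0}^2\delta\sigma+2\gamma_0F_j\cdot\nabla\delta u_j+2\eta\sigma_0u_{j0}\delta u_j,\\
\delta R_j&=-\nabla\cdot(\gamma_0\nabla\delta u_j+\delta\gamma F_j)+\sigma_0\delta u_j+u_{j0}\delta\sigma .
\end{align*}
The first hypothesis is \emph{ellipticity}:
\begin{equation}\label{eq:E}\tag{E}
\operatorname{rank}\Big(|F_j|^2|\xi|^2-2(F_j\cdot\xi)^2,\ \ \eta u_{j0}^2|\xi|^2\Big)_{1\leq j\leq J}=2\qquad\mbox{for }x\in\bar X,\ \xi\in\Rm^n\setminus\{0\}.
\end{equation}
Up to nonzero factors in its two columns, this is the matrix $\hat p_J$ of \cite[Section 2]{BM}. Thus \eqref{eq:E} is the condition that their operator $P_J$ be elliptic, understood up to the boundary as in \cite{B}.

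We now set $W_j=\nabla\delta u_j$ and $U=(\delta\gamma,\delta\sigma,\{W_j\})$. All components of $U$ lie in $H^s(X)$, and
\begin{equation}\label{eq:first}
\begin{aligned}
\nabla\big(|F_j|^2\delta\gamma+\eta u_{j0}^2\delta\sigma+2\gamma_0F_j\cdot W_j\big)&=\nabla\big(\delta H_j-2\eta\sigma_0u_{j0}\delta u_j\big),\\
\nabla\cdot(\gamma_0W_j+\delta\gamma F_j)&=\sigma_0\delta u_j+u_{j0}\delta\sigma-\delta R_j,\\
\partial_kW_{j,l}-\partial_lW_{j,k}&=0,\qquad 1\leq k<l\leq n .
\end{aligned}
\end{equation}
The left-hand side has the form
\[
\mB U=\sum_{k=1}^n\partial_k(B_kU),
\]
where the $B_k$ are real matrices with entries in $H^s(X)$. Its symbol is $B(x,\xi)=\sum_k\xi_kB_k(x)$.

\begin{lemma}\label{lem:symbol}
Under \eqref{eq:E}, the matrix $B(x,\xi)$ is injective for all $x\in\bar X$ and $\xi\in\Rm^n\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $|\xi|=1$ and let $(a,b,\{W_j\})$ be in the kernel. The third line of \eqref{eq:first} shows that $W_j$ is parallel to $\xi$. The second then gives $\gamma_0W_j=-a(F_j\cdot\xi)\xi$, and the first becomes
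\[
\big(|F_j|^2-2(F_j\cdot\xi)^2\big)a+\eta u_{j0}^2\,b=0,\qquad 1\leq j\leq J .
\]
By \eqref{eq:E}, $a=b=0$, and hence $W_j=0$.
\end{proof}

Nothing else about $\mB$ is used in the next two lemmas. We begin with constant coefficients.

\begin{lemma}\label{lem:half}
Let $B_1,\dots,B_n$ be constant real matrices such that $\sum_k\xi_kB_k$ is injective for all real $\xi\neq0$. If $U\in H^s(\Rm^n_+)$ vanishes on $\{x_n=0\}$ and $f=\sum_kB_k\partial_kU$, then
\[
\|U\|_s\leq C\big(\|f\|_{s-1}+\|U\|_{s-1}\big).
\]
\end{lemma}
\begin{proof}
Write $x=(x',x_n)$, and let $\Lambda$ be the Fourier multiplier $|\xi'|$ in the variables $x'$. Its powers commute with restriction to $\Rm^n_+$, with extension by zero, and with $E$.

Let $U^0$ and $f^0$ be the extensions by zero. Since the trace of $U$ vanishes, $U^0\in H^1(\Rm^n)$ and $\sum_kB_k\partial_kU^0=f^0$. The symbol is bounded below on the unit sphere, so $|\xi|\,|\widehat{U^0}(\xi)|\leq C|\widehat{f^0}(\xi)|$. Multiplying by $|\xi'|^{s-1}$ and using the Plancherel theorem, we get
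\begin{equation}\label{eq:tang}
\|\Lambda^sU\|_0\leq C\|\Lambda^{s-1}f\|_0\leq C\|f\|_{s-1}.
\end{equation}
Next, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, Young's inequality gives $|\xi'|\langle\xi\rangle^{s-1}\leq\theta\langle\xi\rangle^s+C_\theta|\xi'|^s$ for every $\theta>0$. Applying this to the Fourier transform of $EU$ yields
\begin{equation}\label{eq:young}
\|\nabla_{x'}U\|_{s-1}\leq C\theta\|U\|_s+C'_\theta\|\Lambda^sU\|_0 .
\end{equation}
Finally, $B_n$ is injective, so the equation expresses $\partial_nU$ linearly in terms of $f$ and $\nabla_{x'}U$. Hence
\[
\|U\|_s\leq C\big(\|U\|_{s-1}+\|f\|_{s-1}+\|\nabla_{x'}U\|_{s-1}\big).
\]
Insert \eqref{eq:young} and \eqref{eq:tang}, and take $\theta$ small.
\end{proof}

\begin{lemma}\label{lem:var}
Assume \eqref{eq:E}. Suppose that $U_m\to0$ weakly in $H^s(X)$, that $\mB U_m\to0$ in $H^{s-1}(X)$, and that $U_m|_{\partial X}\to0$ in $H^{s-1/2}(\partial X)$. Then $\|U_m\|_s\to0$.
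\end{lemma}
\begin{proof}
After subtracting liftings of the traces, which tend to $0$ in $H^s(X)$, we may assume that $U_m=0$ on $\partial X$. By the compact embeddings,
\begin{equation}\label{eq:compact}
\|U_m\|_\infty\to0,\qquad\|cU_m\|_{s-1}\to0\quad\mbox{for each fixed }c\in H^s(X).
\end{equation}
By a partition of unity, it suffices to find, for each $x_0\in\bar X$, a neighborhood of $x_0$ such that $V_m=\chi U_m$ tends to $0$ in $H^s$ for every smooth $\chi$ supported in it. For any smooth $\chi$, \eqref{eq:compact} shows that
\[
\mB V_m=\chi\mB U_m+\sum_k(\partial_k\chi)B_kU_m\to0\quad\mbox{in }H^{s-1}.
\]

Choose smooth coordinates $\kappa$ near $x_0$ in which $X$ coincides locally with $\Rm^n_+$; for an interior point, a translation will do. In these coordinates $\mB$ keeps its form, up to a zeroth-order term that is negligible by \eqref{eq:compact}. Its symbol becomes $B(x,\kappa'(x)^T\xi)$, which is injective by Lemma \ref{lem:symbol}. We keep the same notation in the new coordinates.

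Let $0\leq\psi\leq1$ be smooth, equal to $1$ for $|x-x_0|\leq r$ and to $0$ for $|x-x_0|\geq2r$. Set $c_k=\psi\,(B_k-B_k(x_0))$. If $\chi$ is supported in $|x-x_0|<r$, then
\[
\sum_kB_k(x_0)\partial_kV_m=\mB V_m-\sum_k\partial_k(c_kV_m).
\]
Lemma \ref{lem:half} and \eqref{eq:moser} now give, as $m\to\infty$,
\[
\|V_m\|_s\leq C\sum_k\big(\|c_k\|_\infty\|V_m\|_s+\|c_k\|_s\|V_m\|_\infty\big)+o(1),
\]
with $C$ independent of $r$ and $\chi$. The $B_k$ are continuous, so we may fix $r$ with $C\sum_k\|c_k\|_\infty\leq\frac12$. Since $\|V_m\|_\infty\to0$, it follows that $\|V_m\|_s\to0$.
\end{proof}

\section{Injectivity and linear stability}\label{sec:inj}

The second hypothesis is \emph{injectivity}:
\begin{equation}\label{eq:I}\tag{I}
w\in\mX^s\ \mbox{ and }\ Dw=0\quad\mbox{imply}\quad w=0 .
\end{equation}
It follows from the hypothesis of \cite{BM}, which is that $A_J^*A_J$ be injective under the conditions $w=\partial_\nu w=0$ on $\partial X$. Indeed, by definition,
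\[
A_Jw=\big\{(L\,\delta H_j-M_j\,\delta R_j,\ \delta R_j)\big\}_{1\leq j\leq J},
\]
with $L=-\nabla\cdot\gamma_0\nabla+\sigma_0$ and $M_j=2\gamma_0F_j\cdot\nabla+2\eta\sigma_0u_{j0}$. So $Dw=0$ implies both $A_J^*A_Jw=0$ and $\tau w=0$. The operator $A_J$ plays no further role.

\begin{theorem}\label{thm:linear}
Under \eqref{eq:E} and \eqref{eq:I}, there is $K>0$ such that $\|w\|\leq K\|Dw\|$ for all $w\in\mX^s$.
\end{theorem}
\begin{proof}
Otherwise there are $w_m$ with $\|w_m\|=1$ and $Dw_m\to0$. A subsequence converges weakly, and its limit lies in the kernel of $D$, so it is $0$ by \eqref{eq:I}. Along this subsequence, the associated vectors $U_m$ tend to $0$ weakly in $H^s$. By compactness, $\|\delta u_{j,m}\|_s\to0$ and $\|u_{j0}\delta\sigma_m\|_{s-1}\to0$. The right-hand side of \eqref{eq:first} therefore tends to $0$ in $H^{s-1}$.

On $\partial X$, the vector $\nabla\delta u_{j,m}$ is the sum of the tangential gradient of $\delta u_{j,m}|_{\partial X}$ and of $\nu\,\partial_\nu\delta u_{j,m}$. Hence $\tau w_m\to0$ implies that $U_m|_{\partial X}\to0$ in $H^{s-1/2}(\partial X)$. Lemma \ref{lem:var} gives $\|U_m\|_s\to0$. Together with $\|\delta u_{j,m}\|_s\to0$, this contradicts $\|w_m\|=1$.
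\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

By Theorem \ref{thm:linear}, $D$ is injective with closed range. Let $Q:\mZ^s\to\mX^s$ be the orthogonal projection onto that range followed by $D^{-1}$; in other words, $Qy$ is the least squares solution of $Dw=y$. Then $QD=I$ and $\|Q\|\leq K$. Given data $y\in\mZ^s$, which need not belong to the range of $\mF$, consider the iteration
\begin{equation}\label{eq:iter}
v^0=v_0,\qquad v^{k+1}=v^k+Q\big(y-\mF(v^k)\big).
\end{equation}
We also introduce the uniform norm $|w|=\|(\delta\gamma,\delta\sigma,\{\delta u_j\},\{\nabla\delta u_j\})\|_\infty$, which is weaker than that of $\mX^s$.

\begin{theorem}\label{thm:main}
Let $s>\frac n2$, and let $v_0\in\mX^s$, with $\gamma_0>0$ on $\bar X$, satisfy \eqref{eq:E} and \eqref{eq:I}. There exist $\rho,\eps,C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\|y-\mF(v_0)\|\leq\eps$, then \eqref{eq:iter} converges geometrically in $\mX^s$ to a limit $S(y)$. For two such data, $\|S(y)-S(\tilde y)\|\leq C\|y-\tilde y\|$.
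\item[(ii)] If $v\in\mX^s$ satisfies $|v-v_0|\leq\rho$ and $\|\mF(v)-\mF(v_0)\|\leq\eps$, then $v=S(\mF(v))$. Consequently, any two such points $v,\tilde v$ that solve the diffusion equations satisfy
\begin{equation}\label{eq:full}
\|v-\tilde v\|\leq C\big(\|\mH-\tilde\mH\|_s+\|\tau v-\tau\tilde v\|\big).
\end{equation}
\end{itemize}
In particular, let $v_0$, $v$, $\tilde v$ solve \eqref{eq:diff} with the same Cauchy data, and let $|v-v_0|\leq\rho$ and $|\tilde v-v_0|\leq\rho$. If $\mH$ and $\tilde\mH$ are within $\eps$ of $\mH_0$ in $H^s(X;\Rm^J)$, then \eqref{eq:stab} holds.
\end{theorem}
\begin{proof}
Write $\mF(v_0+w)=\mF(v_0)+Dw+N(w)$. The boundary component of $N(w)$ vanishes. The other components are
\begin{gather*}
(\gamma_0+\delta\gamma)|\nabla\delta u_j|^2+2\delta\gamma\,F_j\cdot\nabla\delta u_j+\eta(\sigma_0+\delta\sigma)(\delta u_j)^2+2\eta u_{j0}\,\delta\sigma\,\delta u_j\in H^s,\\
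-\nabla\cdot(\delta\gamma\nabla\delta u_j)+\delta\sigma\,\delta u_j\in H^{s-1}.
\end{gather*}
Apart from the outer divergence, each term is a fixed $H^s$ function times a product of two or three components of $(w,\{\nabla\delta u_j\})$. By \eqref{eq:moser}, there is therefore $M>0$ such that
\begin{align}
\|N(w)\|&\leq M|w|\,\|w\|&&\mbox{if }|w|\leq1,\label{eq:N1}\\
\|N(w)-N(\tilde w)\|&\leq M(\|w\|+\|\tilde w\|)\|w-\tilde w\|&&\mbox{if }\|w\|,\|\tilde w\|\leq1.\label{eq:N2}
\end{align}
Set $\rho=\min\{1,(4KM)^{-1}\}$ and $\eps=\rho/(2K)$.

(i) Since $QD=I$, the iteration reads $v^{k+1}-v_0=\Phi_y(v^k-v_0)$, where
\[
\Phi_y(w)=Q\big(y-\mF(v_0)-N(w)\big).
\]
By \eqref{eq:N2}, on the ball $\|w\|\leq\rho$ the map $\Phi_y$ has Lipschitz constant at most $2KM\rho\leq\frac12$. Also $\|\Phi_y(0)\|\leq K\eps=\rho/2$. So $\Phi_y$ is a contraction of this ball, and the iterates converge geometrically to its unique fixed point $S(y)-v_0$ there. Subtracting two fixed point equations gives
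\[
\|S(y)-S(\tilde y)\|\leq K\|y-\tilde y\|+\tfrac12\|S(y)-S(\tilde y)\|,
\]
so $S$ is Lipschitz with constant $2K$.

(ii) Let $w=v-v_0$ and $y=\mF(v)$. Then $\Phi_y(w)=QDw=w$, and \eqref{eq:N1} gives
\[
\|w\|\leq K\eps+KM\rho\|w\|\leq\tfrac12\rho+\tfrac14\|w\| .
\]
Hence $\|w\|\leq\rho$, and $w$ is the fixed point found in (i). The estimate \eqref{eq:full} follows because $\mF(v)-\mF(\tilde v)=(\mH-\tilde\mH,0,\tau v-\tau\tilde v)$. The last assertion is the case $\tau v=\tau\tilde v=\tau v_0$.
\end{proof}

\begin{remark}
The last assertion of Theorem \ref{thm:main} is \cite[Theorem 4.1]{BM}. That theorem is stated as a summary of the fixed point argument preceding it, and it takes two standing assumptions from that argument: $v$ and $\tilde v$ have the Cauchy data of $v_0$, and they lie in the small ball of $\mX^s$ around $v_0$ on which the iteration contracts. We have made both explicit, and have weakened the second to closeness in the uniform norm. Neither proof concerns solutions far from $v_0$. Some boundary information is indispensable, since $(c^2\gamma,c^2\sigma,\{u_j/c\})$ produces the same $\mH$ for every constant $c>0$.

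A comment following the theorem in \cite{BM} allows an error in $\partial_\nu v$, measured in $H^{s-3/2}(\partial X)$. In \eqref{eq:full} we allow errors in all the Cauchy data, but measure each in its own trace space, which is $H^{s-1/2}(\partial X)$ for $\partial_\nu u_j$.
\end{remark}

\begin{remark}
Under the same hypotheses, Theorems \ref{thm:linear} and \ref{thm:main} remain true when $\partial_\nu\gamma$ and $\partial_\nu\sigma$ are removed from $\tau$, so these two quantities need not be known. They were used only when invoking \eqref{eq:I}. Suppose that $s>\frac32$ and that $Dw=0$ for the reduced $\tau$. Then $U=0$ on $\partial X$. For $c\in H^s(X)$, the trace of $\partial_k(cU)$ is $c\,\nu_k\partial_\nu U$: this is clear for smooth $c$ and follows in general by density. In the same way, the right-hand side of \eqref{eq:first} has zero trace. Thus $B(x,\nu)\partial_\nu U=0$ on $\partial X$, and Lemma \ref{lem:symbol} gives $\partial_\nu\delta\gamma=\partial_\nu\delta\sigma=0$. So \eqref{eq:I} still applies.
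\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN}
{\sc S.~Agmon, A.~Douglis, and L.~Nirenberg}, {\em Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. II}, Comm. Pure Appl. Math., 17 (1964), pp.~35--92.

\bibitem{B}
{\sc G.~Bal}, {\em Hybrid inverse problems and redundant systems of partial differential equations}, arXiv:1210.0265.

\bibitem{BM}
{\sc G.~Bal and S.~Moskow}, {\em Local inversions in ultrasound-modulated optical tomography}, Inverse Problems, 30 (2014), 025005. Numbering refers to arXiv:1303.5178.

\bibitem{BS}
{\sc G.~Bal and J.~C. Schotland}, {\em Inverse scattering and acousto-optic imaging}, Phys. Rev. Lett., 104 (2010), 043902.

\bibitem{BZ}
{\sc G.~Bal and T.~Zhou}, {\em Hybrid inverse problems for a system of Maxwell's equations}, arXiv:1308.5439.

\bibitem{CFGK}
{\sc Y.~Capdeboscq, J.~Fehrenbach, F.~de~Gournay, and O.~Kavian}, {\em Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements}, SIAM J. Imaging Sci., 2 (2009), pp.~1003--1030.

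\bibitem{G}
{\sc L.~G\aa rding}, {\em Dirichlet's problem for linear elliptic partial differential equations}, Math. Scand., 1 (1953), pp.~55--72.

\bibitem{KS}
{\sc P.~Kuchment and D.~Steinhauer}, {\em Stabilizing inverse problems by internal data}, Inverse Problems, 28 (2012), 084007.

\bibitem{KS2}
{\sc P.~Kuchment and D.~Steinhauer}, {\em Stabilizing inverse problems by internal data. II. Non-local internal data and generic linearized uniqueness}, arXiv:1407.0763.

\bibitem{McL}
{\sc W.~McLean}, {\em Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{MB}
{\sc F.~Monard and G.~Bal}, {\em Inverse diffusion problems with redundant internal information}, Inverse Probl. Imaging, 6 (2012), pp.~289--313.

\bibitem{N}
{\sc L.~Nirenberg}, {\em Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math., 8 (1955), pp.~649--675.

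\bibitem{P}
{\sc J.~Peetre}, {\em Another approach to elliptic boundary problems}, Comm. Pure Appl. Math., 14 (1961), pp.~711--731.

\bibitem{So}
{\sc V.~A. Solonnikov}, {\em Overdetermined elliptic boundary-value problems}, J. Sov. Math., 1 (1973), pp.~477--512.

\bibitem{SU}
{\sc P.~Stefanov and G.~Uhlmann}, {\em Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal., 256 (2009), pp.~2842--2866.

\bibitem{Tao}
{\sc T.~Tao}, {\em Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.

\bibitem{Tay}
{\sc M.~E. Taylor}, {\em Partial Differential Equations I: Basic Theory}, Springer, 1996.

\end{thebibliography}
\end{document}
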